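\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Neg}{\operatorname{neg}}
\newcommand{\Peak}{\operatorname{Peak}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sh}{\operatorname{sh}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf On Wilf-Equivalence for Signed Permutations\\[4pt] and Even Permutations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Let $\mathcal C_N(\sigma)$ be the set of centrosymmetric permutations of length $N$ avoiding the pattern $\sigma$. For $N=2n$ these are the $\sigma$-avoiding signed permutations of size $n$. Backelin, West and Xin showed that a prefix $I_k=12\cdots k$ of a pattern can be replaced by $J_k=k\cdots21$ without changing the number of permutations avoiding it. This fails for signed permutations. We prove that it becomes true when the replacement is made at both ends: $|\mathcal C_N(I_k\oplus\tau\oplus I_k)|=|\mathcal C_N(J_k\oplus\tau\oplus J_k)|$ for every $k$ and every pattern $\tau$. The identity respects the number of negative entries. It also holds for involutions and, when $\tau$ is nonempty, for alternating permutations and alternating involutions. As an application, we confirm a conjecture of Gao and H\"anni on the patterns $12345$ and $21354$. We also prove the conjecture of Baxter and Jaggard that $J_r\oplus J_s$ and $J_{r+s}$ are avoided by equally many even permutations of each length whenever $r+s$ is odd.

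\section{Introduction}

Write $\mathcal S_N$ for the set of permutations $\pi=\pi_1\pi_2\cdots\pi_N$ of $[N]=\{1,\ldots,N\}$. The {\em reverse-complement} of $\pi$ is given by $\pi^{rc}_i=N+1-\pi_{N+1-i}$, and $\pi$ is {\em centrosymmetric} if $\pi^{rc}=\pi$. We call $\pi$ {\em alternating} if $\pi_1<\pi_2>\pi_3<\cdots$. Let $\mathcal C_N$ be the set of centrosymmetric permutations in $\mathcal S_N$. Its subsets of involutions, alternating permutations and alternating involutions are written $\mathcal{CI}_N$, $\mathcal{AC}_N$ and $\mathcal{ACI}_N$. For $\pi\in\mathcal C_N$, put
$$\Neg(\pi)=|\{i\mid i<(N+1)/2<\pi_i\}|.$$

Renaming $1,\ldots,2n$ as $-n,\ldots,-1,1,\ldots,n$ turns $\mathcal C_{2n}$ into the group $B_n$ of {\em signed permutations}, that is, permutations $w$ with $w(-i)=-w(i)$. The statistic $\Neg$ then counts the negative numbers among $w(1),\ldots,w(n)$. The elements for which it is even form the Weyl group $D_n$.

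An {\em occurrence} of a pattern $\sigma$ in $\pi$ is a subsequence in the same relative order as $\sigma$, and $\pi$ {\em avoids} $\sigma$ if it has none. For a set $\mathcal X$ of permutations, $\mathcal X(\sigma)$ is the set of its members avoiding $\sigma$. If $\mathcal X\subseteq\mathcal C_N$, then $\mathcal X^j$ is the set of its members with $\Neg(\pi)=j$.

\begin{example}
The permutation $\pi=2\,5\,1\,6\,3\,8\,4\,7$ lies in $\mathcal{AC}_8^2$ and corresponds to the signed permutation with values $-2,4,-1,3$ at $1,2,3,4$. It avoids $12345$, while $2\,1\,3\,8\,7$ is an occurrence of $21354$.
\end{example}

The {\em direct sum} $\alpha\oplus\beta$ consists of $\alpha$ followed by a copy of $\beta$ on larger values. Put $I_k=12\cdots k$ and $J_k=k\cdots21$. Backelin, West and Xin \cite{BWX} proved that $|\mathcal S_N(I_k\oplus\tau)|=|\mathcal S_N(J_k\oplus\tau)|$ for every pattern $\tau$. This prefix exchange was carried over to involutions by Bousquet-M\'elou and Steingr\'imsson \cite{BMS}, and to alternating permutations by Yan \cite{Yan}. Yan, Wang and Zhou \cite{YWZ} obtained it for alternating involutions when $k=3$. Their idea is to pass to oscillating tableaux and modify them locally, so that both the symmetry and the peaks survive. Zhou and Yan \cite{ZY} extended this to all $k$.

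Much less is known for signed permutations, where the present notion of avoidance is also called global avoidance \cite{LLT}. Prefix exchange fails there, since $|\mathcal C_4(123)|=6$ and $|\mathcal C_4(213)|=4$. Egge \cite{Egge} counted the centrosymmetric permutations and involutions avoiding a monotone pattern, and Guibert and Pergola \cite{GP} counted the centrosymmetric involutions avoiding $2143$. The elements of $\mathcal C_{2n}(2143)$ are the vexillary signed permutations of Anderson and Fulton \cite{AF}, who conjectured that $|\mathcal C_{2n}(2143)|=|\mathcal C_{2n}(1234)|$. Gao and H\"anni \cite{GH} proved this with generating trees, for each value of $\Neg$, and proposed the next case.

\begin{conjecture}[\cite{GH}]\label{conjGH}
For $0\le j\le n$, we have $|\mathcal C_{2n}^j(12345)|=|\mathcal C_{2n}^j(21354)|$.
\end{conjecture}

Prefix exchange also fails for the set $\mathcal E_n$ of even permutations of $[n]$. Simion and Schmidt \cite{SS} dealt with patterns of length three. Baxter and Jaggard \cite{BJ} showed that a prefix $J_t$ may be replaced by $J_{t-1}\oplus1$ when $t$ is odd, and they conjectured two further infinite families of equivalences. One of them, on the prefixes $231$ and $312$, was established by Chan \cite{Chan}. The other reads as follows.

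\begin{conjecture}[\cite{BJ}]\label{conjBJ}
If $r,s\ge0$ and $r+s$ is odd, then $|\mathcal E_n(J_r\oplus J_s)|=|\mathcal E_n(J_{r+s})|$ for all $n$.
\end{conjecture}

The results of \cite{BJ} cover $\min(r,s)\le1$. To our knowledge, every other case has remained open.

We prove both conjectures. The first is one instance of our main result, an analogue of the Backelin--West--Xin theorem for signed permutations.

\begin{theorem}\label{main}
Let $k,N\ge1$ and $j\ge0$, and let $\tau$ be any pattern, possibly empty. Then
\begin{equation}\label{eq:main}
|\mathcal X^j(I_k\oplus\tau\oplus I_k)|=|\mathcal X^j(J_k\oplus\tau\oplus J_k)|
\end{equation}
for $\mathcal X=\mathcal C_N$ and for $\mathcal X=\mathcal{CI}_N$. If $\tau$ is nonempty and $N$ is even, then (\ref{eq:main}) also holds for $\mathcal X=\mathcal{AC}_N$ and for $\mathcal X=\mathcal{ACI}_N$.
\end{theorem}

In particular, the two patterns are Wilf-equivalent in $B_n$ and in $D_n$. The theorem of Gao and H\"anni is the case where $\mathcal X=\mathcal C_{2n}$, $k=2$ and $\tau$ is empty. For $\mathcal X=\mathcal C_N$ we prove more: $\alpha\oplus\tau\oplus\alpha^{rc}$ may be replaced by $\beta\oplus\tau\oplus\beta^{rc}$ whenever $\alpha$ and $\beta$ are shape-Wilf-equivalent.

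The closest earlier two-ended exchange is due to Dukes, Jel\'inek, Mansour and Reifegerste \cite{DJMR}. In their setting the two ends are swapped by a reflection, whose axis cuts the permutation matrix into two fixed boards. A half-turn has no such axis. Nor can one use the board of \cite{BWX,YWZ}, because it is determined by the occurrences of $\tau\oplus I_k$, and the exchange at the other end moves these. We shall instead take a signed sum over all boards that are disjoint from their own image. The boards with nonzero coefficient turn out to have the property that makes the peak argument of \cite{YWZ} work. The proof is therefore by inclusion-exclusion, and we do not give a direct bijection.

Section \ref{sec2} recalls the passage from transversals to oscillating tableaux and proves Conjecture \ref{conjBJ} by following the sign through it. Section \ref{sec3} proves Theorem \ref{main} and deduces Conjecture \ref{conjGH}.

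\section{Proof of Conjecture \ref{conjBJ}}\label{sec2}

In this section we rewrite the signed count of permutations avoiding $J_{a+1}\oplus J_b$ as a weighted sum over all permutations. That sum is symmetric in $a$ and $b$ when they have the same parity.

The square $(i,j)$ of a grid lies in column $i$ from the left and row $j$ from the bottom, and its upper right corner is the lattice point $(i,j)$. A permutation $\pi$ is drawn with {\em dots} in the squares $(i,\pi_i)$. For a lattice point $p=(x,y)$, let $R(p)$ be the set of squares $(i,j)$ with $i\le x$ and $j\le y$.

A {\em Young diagram} $\lambda$ in the $n\times n$ grid is the set of squares below a {\em border}, which is a path of east and south steps from $(0,n)$ to $(n,0)$. A {\em corner} is a vertex of the border between an east step and a following south step. A {\em transversal} of $\lambda$ is a permutation of $[n]$ whose dots all lie in $\lambda$. It {\em avoids} $\sigma$ if the dots in $R(p)$ avoid $\sigma$ for each vertex $p$ of the border. We write $\mathcal T_\lambda$ for the set of transversals and $\mathcal T_\lambda(\sigma)$ for the set of those avoiding $\sigma$. Two patterns $\alpha,\beta$ are {\em shape-Wilf-equivalent} if $|\mathcal T_\lambda(\alpha)|=|\mathcal T_\lambda(\beta)|$ for all $\lambda$. Examples are $I_k,J_k$ \cite{BWX} and $231,312$ \cite{SW}.

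An {\em oscillating tableau of type $\lambda$} places a partition at each vertex of the border. It begins and ends with $\emptyset$, gains one box at each east step, and loses one box at each south step. For $T\in\mathcal T_\lambda$, let $\sh(p)$ be the Robinson--Schensted shape of the dots in $R(p)$, and let $\phi(T)$ be the sequence of these shapes along the border. We use the following standard facts on Fomin's growth diagrams.

\begin{theorem}[see \cite{Kr}, and \cite{CDDSY} for matchings]\label{growth}
The map $\phi$ is a bijection from $\mathcal T_\lambda$ to the oscillating tableaux of type $\lambda$, with the following properties.
\begin{itemize}
\item[(1)] The number of rows (resp.\ columns) of $\sh(p)$ is the length of a longest decreasing (resp.\ increasing) sequence of dots in $R(p)$.
\item[(2)] If $\lambda$ is self-conjugate, then $\phi(T^{-1})$ is $\phi(T)$ read backward.
\item[(3)] Let $\kappa,\mu,\nu,\eta$ be the shapes at the lower left, upper left, lower right and upper right corners of a square $c$. If $c$ holds a dot, then $\kappa=\mu=\nu$ and $\eta/\mu$ is a box in row $1$. If there are dots both to the left of $c$ in its row and below $c$ in its column, then one of two cases occurs. Either $\mu\ne\nu$, $\kappa=\mu\cap\nu$ and $\eta=\mu\cup\nu$, or $\mu=\nu$ and the boxes $\mu/\kappa$ and $\eta/\mu$ lie in rows $i$ and $i+1$ for some $i$.
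\end{itemize}
\end{theorem}

For $d\ge0$, let $m_d(T)$ be the number of dots of $T$ that have an occurrence of $J_d$ strictly to their southwest. Put $z_d=1-(-1)^d$, with the convention $0^0=1$. The main step is the next identity. For even $d$ it amounts to the theorem of Baxter and Jaggard quoted above; the odd case is what the conjecture needs.

\begin{theorem}\label{signed}
For every Young diagram $\lambda$ and every $d\ge0$,
$$\sum_{T\in\mathcal T_\lambda(J_{d+1})}\sgn(T)=\sum_{T\in\mathcal T_\lambda}\sgn(T)\,z_d^{\,m_d(T)}.$$
\end{theorem}

We weight oscillating tableaux with the signs that make Young's lattice a signed differential poset in the sense of Lam \cite{Lam}. Adding a box to row $i$ of $\mu$ has weight $(-1)^{\mu_1+\cdots+\mu_{i-1}}$. Removing a box from row $i$ of $\mu$ has weight $(-1)^{i-1}(-1)^{\mu_1+\cdots+\mu_{i-1}}$. The weight $\wt$ of a sequence of steps is the product of their weights. Two rules follow.
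\begin{itemize}
\item[(W1)] If $\nu\ne\mu$ is obtained from $\mu$ by moving one box, then $(\mu,\mu\cup\nu,\nu)$ and $(\mu,\mu\cap\nu,\nu)$ have opposite weights. Indeed, interchanging the two steps changes only the weight of the step in the row of larger index.
\item[(W2)] Adding and removing the same box of row $i$, in either order, has weight $(-1)^{i-1}$.
\end{itemize}

Let $\cro(T)$ be the number of inversions of $T$ whose two dots lie in a common rectangle $R(p)\subseteq\lambda$. Every square of the grid outside $\lambda$ gives an inversion, formed by the dots in its row and its column, and these are exactly the other inversions. Hence
\begin{equation}\label{eq:cr}
\sgn(T)=(-1)^{n^2-|\lambda|}(-1)^{\cro(T)}.
\end{equation}

Both proofs below use the same reduction. Let $c$ be the square of $\lambda$ at a corner. Obtain $\lambda'$ by removing $c$, which interchanges the two steps at that corner. Obtain $\lambda''$ by deleting the row and column of $c$, which contracts those two steps to one vertex $v$.
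\begin{itemize}
\item[(R1)] The transversals of $\lambda$ with no dot in $c$ are the transversals of $\lambda'$. Passing to $\lambda'$ lowers $\cro$ by one, since it loses just the inversion formed by the dots in the row and column of $c$.
\item[(R2)] The transversals with a dot in $c$ correspond to the transversals of $\lambda''$, with the same value of $\cro$. The dot in $c$ lies southwest of no dot, and it lies in $R(p)$ for no other vertex $p$ of the border. The dots southwest of it become the dots of $R(v)$.
\end{itemize}

For square diagrams, the following lemma is the sign formula of Reifegerste \cite{Re} and Sj\"ostrand \cite{Sj}.

\begin{lemma}\label{lem:wt}
For every $T\in\mathcal T_\lambda$, we have $\wt(\phi(T))=(-1)^{\cro(T)}$.
\end{lemma}

\begin{proof}
We use induction on $|\lambda|$, the case $n=0$ being trivial. Choose $c$ as above and apply Theorem \ref{growth}(3). If $c$ holds a dot, the two steps at the corner have total weight $1$ by (W2). Deleting them gives the tableau of the corresponding transversal of $\lambda''$, so (R2) applies. Otherwise, passing to $\lambda'$ replaces $(\mu,\eta,\nu)$ by $(\mu,\kappa,\nu)$. This negates the weight by (W1) or (W2), in agreement with (R1).
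\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{signed}]
For $d=0$ both sides are $1$ if $n=0$ and $0$ otherwise. Let $d\ge1$ and $z=z_d$. Given a set $M$ of vertices of the border, define two sums.
\begin{itemize}
\item $F(\lambda,M)$ is the sum of $(-1)^{\cro(T)}z^{m_d(T)}$ over the $T\in\mathcal T_\lambda$ whose dots in $R(p)$ avoid $J_d$ for all $p\in M$.
\item $G(\lambda,M)$ is the total weight of the oscillating tableaux of type $\lambda$ having at most $d$ rows at every vertex and fewer than $d$ rows at the vertices in $M$.
\end{itemize}
By Theorem \ref{growth}(1), Lemma \ref{lem:wt} and (\ref{eq:cr}), the theorem says that $F(\lambda,\emptyset)=G(\lambda,\emptyset)$. We prove $F(\lambda,M)=G(\lambda,M)$ for all $M$ by induction on $|\lambda|$.

Suppose first that $M$ contains every corner. Then $F$ is a sum over $\mathcal T_\lambda(J_d)$, where $m_d$ vanishes, and $G$ is a sum over the tableaux with fewer than $d$ rows throughout. They agree by Theorem \ref{growth}(1) and Lemma \ref{lem:wt}.

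Otherwise, perform the reduction at a corner outside $M$, and keep the name $M$ for its images on the new borders. We claim that both $H=F$ and $H=G$ satisfy
\begin{equation}\label{eq:rec}
H(\lambda,M)+H(\lambda',M)=z\,H(\lambda'',M)+(1-z)\,H(\lambda'',M\cup\{v\}).
\end{equation}
For $F$, the transversals with no dot in $c$ cancel on the left by (R1). By (R2), a dot in $c$ contributes the factor $1$ if the dots of $R(v)$ avoid $J_d$, and the factor $z$ if they do not. This gives the right side.

For $G$, fix the partitions at all vertices common to the borders of $\lambda$ and $\lambda'$. Let $\mu$ and $\nu$ be those before and after the two interchanged steps. If $\mu\ne\nu$, the terms on the left cancel by (W1); note that $\mu\cup\nu$ has at most $d$ rows. If $\mu=\nu$, then by (W2) the two steps contribute
$$\sum_{\substack{i\le d\\ \text{a box can be added to row }i}}(-1)^{i-1}\ +\sum_{\substack{i\le d\\ \text{a box can be removed from row }i}}(-1)^{i-1}.$$
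A box can always be added to row $1$, and one can be added to row $i+1$ exactly when one can be removed from row $i$. So this expression is $1$ if $\mu$ has fewer than $d$ rows, and $1+(-1)^{d-1}=z$ if $\mu$ has $d$ rows. This proves (\ref{eq:rec}) and finishes the induction.
\end{proof}

We can now settle the conjecture by the colouring argument of \cite{BWX}.

\begin{proof}[\bf Proof of Conjecture \ref{conjBJ}]
Fix $n$, and let $\delta(\sigma)$ be the sum of $\sgn(\pi)$ over $\mathcal S_n(\sigma)$. For $a,b\ge0$, let $m_{a,b}(\pi)$ count the dots of $\pi$ having a $J_a$ strictly to the southwest and a $J_b$ strictly to the northeast. We first show that
\begin{equation}\label{eq:mid}
\delta(J_{a+1}\oplus J_b)=\sum_{\pi\in\mathcal S_n}\sgn(\pi)\,z_a^{\,m_{a,b}(\pi)}.
\end{equation}

Given $\pi$, call a square white if there is a $J_b$ strictly to its northeast, and gray otherwise. Everything northeast of a gray square is gray. Every white square lies weakly southwest of a maximal white square, and so has an entirely gray $J_b$ to its northeast. Consequently the colouring does not change when the white dots are rearranged inside the white squares, on the same rows and columns.

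These rearrangements divide $\mathcal S_n$ into classes. Keeping only the white squares in those rows and columns identifies each class with some $\mathcal T_\lambda$. If $\pi$ corresponds to $T$, then $\sgn(\pi)\sgn(T)$ depends only on the class, and $m_{a,b}(\pi)=m_a(T)$. Also, $\pi$ avoids $J_{a+1}\oplus J_b$ exactly when $T$ avoids $J_{a+1}$. Summing Theorem \ref{signed} over the classes gives (\ref{eq:mid}).

The reverse-complement preserves the sign and interchanges $m_{a,b}$ with $m_{b,a}$. If $a+b$ is even, then $z_a=z_b$, and therefore
$$\delta(J_{a+1}\oplus J_b)=\delta(J_{b+1}\oplus J_a)=\delta(J_a\oplus J_{b+1}).$$
Repeating this step gives $\delta(J_r\oplus J_s)=\delta(J_{r+s})$ whenever $r+s$ is odd. By \cite{BWX}, applied at each end, $|\mathcal S_n(J_r\oplus J_s)|=|\mathcal S_n(I_{r+s})|=|\mathcal S_n(J_{r+s})|$. The conjecture follows, because $2|\mathcal E_n(\sigma)|=|\mathcal S_n(\sigma)|+\delta(\sigma)$.
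\end{proof}

For $a=b=2$, the right side of (\ref{eq:mid}) is $\delta(21354)$. Thus $21354$ and $54321$ are equivalent over even permutations, and so are their reverses. These are two of the four equivalences of length five conjectured in \cite{BJ}. We do not settle the other two, which pair $12354$ and $13524$ with their reverses.

\section{Proof of Theorem \ref{main}}\label{sec3}

We first state the two theorems on which the proof rests. An index $i$ is a {\em peak} of a transversal $T$ if columns $i-1,i,i+1$ of the diagram have equal height and $T_{i-1}<T_i>T_{i+1}$. Let $\Peak(T)$ be the set of peaks.

\begin{theorem}[\cite{ZY}; for involutions and $k=3$, \cite{YWZ}]\label{peak}
For every $\lambda$ and $k$, the statistic $\Peak$ has the same distribution on $\mathcal T_\lambda(I_k)$ and on $\mathcal T_\lambda(J_k)$. If $\lambda$ is self-conjugate, the same is true of the involutions in these two sets.
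\end{theorem}

The mechanism is the following. Each maximal run of east steps in $\phi(T)$ is a standard tableau of skew shape, with the same descents as $T$ has in those columns. The standard tableaux of a skew shape and of its conjugate are in peak-preserving bijection \cite{ZY}; see also \cite{AL}. One applies such a bijection to each run of east steps, and to each run of south steps read backward. By Theorem \ref{growth}, this interchanges $I_k$ with $J_k$ and preserves involutions.

Now fix $N$, a pattern $\tau$ and a nonempty pattern $\alpha$. Let $L=\{0,\ldots,N\}^2$, ordered componentwise. A bar denotes the half-turn of the grid, so that $\bar p=(N-x,N-y)$ for $p=(x,y)$. Put $|p|=x+y$. We treat two settings together.
\begin{itemize}
\item In the {\em ordinary setting}, $\mathcal Y=\mathcal C_N$, and an {\em orbit} is a single point of $L$.
\item In the {\em symmetric setting}, $\mathcal Y=\mathcal{CI}_N$, we assume $\alpha=\alpha^{-1}$, and an {\em orbit} is a set $\{(x,y),(y,x)\}$.
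\end{itemize}
An {\em ideal} is a downward closed union of orbits. For an ideal $\Lambda$, let $R(\Lambda)=\bigcup_{p\in\Lambda}R(p)$. Two points $p,q$, possibly equal, {\em clash} if $\bar p$ is strictly smaller than $q$ in both coordinates. This relation is symmetric, and it means that $\overline{R(p)}$ and $R(q)$ share a square. An ideal is {\em separated} if no two of its points clash, that is, if $R(\Lambda)$ and $\overline{R(\Lambda)}$ are disjoint.

Let $\pi\in\mathcal Y$. Take an occurrence of $\tau$ in $\pi$, and let $u$ and $v$ be the lower left and upper right corners of the smallest rectangle of squares containing it. We call $\{u,\bar v\}$ the {\em link} of this occurrence. In the symmetric setting we also admit occurrences of $\tau^{-1}$, as in the colouring of \cite{YWZ}. If $\tau$ is empty, every point $u=v$ of $L$ counts as an occurrence without dots. Since $u\le v$,
\begin{equation}\label{eq:link}
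q\le\bar p\qquad\text{for every link }\{p,q\}.
\end{equation}

A point $p$ is {\em free} if the dots of $\pi$ in $R(p)$ avoid $\alpha$. The free points form an ideal. As $\pi$ is centrosymmetric, the dots northeast of $v$ avoid $\alpha^{rc}$ exactly when $\bar v$ is free. Hence
\begin{equation}\label{eq:avoid}
\pi\text{ avoids }\alpha\oplus\tau\oplus\alpha^{rc}\iff\text{every link contains a free point}.
\end{equation}
In the symmetric setting, this uses the fact that an involution avoids a pattern if and only if it avoids the inverse pattern.

For a separated ideal $\Lambda$, define
$$\omega(\Lambda,\pi)=\sum_A(-1)^{\text{number of orbits in }A},$$
where $A$ runs over the unions of orbits of maximal points of $\Lambda$ such that $\Lambda\setminus A$ meets every link. Note that $\omega$ does not depend on $\alpha$.

\begin{theorem}\label{expand}
For $\pi\in\mathcal Y$, the sum of $\omega(\Lambda,\pi)$ over all separated ideals $\Lambda$ consisting of free points is $1$ if $\pi$ avoids $\alpha\oplus\tau\oplus\alpha^{rc}$, and $0$ otherwise.
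\end{theorem}

\subsection{Proof of Theorem \ref{expand}}

We encode the pairs $(\Lambda,A)$ by a Boolean formula. A {\em literal} is a variable or its negation, a {\em clause} is a set of literals, and a {\em formula} is a set of clauses. A {\em face} of a formula assigns $0$, $1$ or $*$ to each variable in such a way that every clause contains a true literal. A literal whose variable has value $*$ does not count as true. The {\em sign} of a face is $(-1)^e$, where $e$ is the number of variables with value $*$.

The next lemma reflects the known facts that the solutions of such a formula have a median structure, and that the cube complex of a median graph has Euler characteristic one; see \cite{BC}. We give a direct proof.

\begin{lemma}\label{lem:sat}
Let $\Phi$ be a formula in finitely many variables, with at most two literals in each clause. Suppose that a real function $h$ on the literals satisfies $h(\neg\ell)=-h(\ell)$ for all $\ell$, and $h(\ell)+h(\ell')>0$ for each clause $\{\ell,\ell'\}$ with $\ell\ne\ell'$. Then the signs of the faces of $\Phi$ add up to $1$ if $\Phi$ is satisfiable, and to $0$ otherwise.
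\end{lemma}

\begin{proof}
We use induction on the number of variables. The claim is clear if there are none, or if $\Phi$ contains the empty clause. In the remaining case we find a literal $\ell$ such that requiring $\ell$ to be true affects neither the sum nor satisfiability.

If some clause has a single literal, take that literal. If not, choose $\ell$ with $h(\ell)$ maximal. Then $h(\neg\ell)+h(\ell')\le0$ for all $\ell'$, so $\neg\ell$ lies in no clause. Making $\ell$ true therefore preserves any satisfying assignment. Moreover, the faces in which $\ell$ is false cancel against those in which its variable is $*$.

Now delete the clauses containing $\ell$, delete $\neg\ell$ from the others, and apply the induction hypothesis.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{expand}]
Take one variable for each orbit, and write $X_p$ for the variable of the orbit of $p$. Let $\Phi$ consist of the clauses
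\begin{itemize}
\item[(a)] $\{\neg X_p,X_q\}$ whenever $q<p$;
\item[(b)] $\{\neg X_p,\neg X_q\}$ whenever $p$ and $q$ clash;
\item[(c)] $\{X_p,X_q\}$ for each link $\{p,q\}$;
\item[(d)] $\{\neg X_p\}$ whenever $p$ is not free.
\end{itemize}
Given an assignment, put $\Lambda=\{p\mid X_p\ne0\}$ and $A=\{p\mid X_p=*\}$. The clauses (a) say that $\Lambda$ is an ideal and that $A$ consists of maximal points of $\Lambda$. The clauses (b), (c) and (d) say that $\Lambda$ is separated, that $\Lambda\setminus A$ meets every link, and that $\Lambda$ consists of free points. So the sum in the theorem is the sum of the signs of the faces of $\Phi$.

Set $h(X_p)=N+\frac12-|p|$ and $h(\neg X_p)=-h(X_p)$. We have $|q|<|p|$ in (a) and $|p|+|q|\ge2N+2$ in (b). In (c) we have $|p|+|q|\le2N$, by (\ref{eq:link}). Thus Lemma \ref{lem:sat} applies, and it remains to show that $\Phi$ is satisfiable exactly when $\pi$ avoids the pattern.

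If $\Phi$ is satisfiable, then $\pi$ avoids the pattern by (c), (d) and (\ref{eq:avoid}). Conversely, suppose that $\pi$ avoids it. By (\ref{eq:avoid}), some ideal of free points meets every link. Let $\Lambda$ be such an ideal, minimal under inclusion. It suffices to show that $\Lambda$ is separated.

Assume that $p,r\in\Lambda$ clash. Increasing $p$ preserves the clash, so we may take $p$ maximal in $\Lambda$. For any link $\{p,q\}$, (\ref{eq:link}) gives $q\le\bar p<r$, so $q$ is a nonmaximal point of $\Lambda$. In the symmetric setting, both $\Lambda$ and the set of links are invariant under transposition, so the same holds for links through the transpose of $p$. Removing the orbit of $p$ therefore leaves an ideal that still meets every link. This contradicts minimality.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Conjecture \ref{conjGH}}

Given a separated ideal $\Lambda$, colour the squares of $R(\Lambda)\cup\overline{R(\Lambda)}$ white and all other squares gray.

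\begin{lemma}\label{lem:gray}
Let $\Lambda$ be a separated ideal and let $\pi\in\mathcal Y$.
\begin{itemize}
\item[(1)] The number $\omega(\Lambda,\pi)$ depends only on $\Lambda$ and the gray dots of $\pi$.
\item[(2)] Suppose that $\tau$ is nonempty and $\omega(\Lambda,\pi)\ne0$. If $(x,y)$ is a maximal point of $\Lambda$, then $x<N$, and the dot in column $x+1$ is gray and lies above row $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider an occurrence with link $\{u,\bar v\}$. If it has a dot in a square $(i,j)$ of $R(\Lambda)$, then the lattice point $(i,j)$ belongs to $\Lambda$ and $u<(i,j)$. So $u$ is a nonmaximal point of $\Lambda$. Likewise, if it has a dot in $\overline{R(\Lambda)}$, then $\bar v$ is a nonmaximal point of $\Lambda$. In both cases the link meets $\Lambda\setminus A$ for every choice of $A$. Hence only the occurrences whose dots are all gray matter in the definition of $\omega$. This proves (1).

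Suppose that a maximal point $p=(x,y)$ lies in the link of no such occurrence. The same is then true of its whole orbit. Adding this orbit to $A$, or removing it, cancels the terms of $\omega(\Lambda,\pi)$ in pairs. So if $\omega(\Lambda,\pi)\ne0$, then $p$ is the lower left corner of the smallest rectangle around a gray occurrence, or around its image under the half-turn. Either is a nonempty set of gray dots of $\pi$, and its leftmost dot is the one required in (2).
\end{proof}

Call two members of $\mathcal Y$ {\em $\Lambda$-equivalent} if they have the same gray dots, and their dots in $R(\Lambda)$ occupy the same rows and the same columns. Fix an equivalence class $K$. Keeping only those rows and columns of $R(\Lambda)$ leaves a Young diagram $\lambda$, which is self-conjugate in the symmetric setting.

For $T,T'\in\mathcal T_\lambda$, let $\pi(T,T')$ consist of the gray dots, of $T$ placed in $R(\Lambda)$, and of the half-turn image of $T'$ placed in $\overline{R(\Lambda)}$. Since the two white regions are disjoint, this is a permutation, and
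\begin{equation}\label{eq:rc}
\pi(T,T')^{rc}=\pi(T',T).
\end{equation}
The members of $K$ are the permutations $\pi(T,T)$. Here $T$ runs over $\mathcal T_\lambda$ in the ordinary setting, and over the involutions in $\mathcal T_\lambda$ in the symmetric setting. All points of $\Lambda$ are free for $\pi(T,T)$ if and only if $T\in\mathcal T_\lambda(\alpha)$. By Lemma \ref{lem:gray}(1), $\omega(\Lambda,\pi)$ has a constant value $\omega(\Lambda,K)$ on $K$.

\begin{lemma}\label{lem:neg}
The statistic $\Neg$ is constant on $K$.
\end{lemma}

\begin{proof}
Put $g=(N+1)/2$. No square $(i,j)$ of $R(\Lambda)$ has $i,j\ge g$, since the point $(i,j)$ would clash with itself. So the dots of $R(\Lambda)$ counted by $\Neg$ are precisely those in rows above $g$. In the same way, the dots of $\overline{R(\Lambda)}$ counted by $\Neg$ are precisely those in columns to the left of $g$. Both numbers are determined by $K$, and so are the gray dots.
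\end{proof}

The next lemma adapts the peak argument of \cite{YWZ}, applying it to one white region at a time.

\begin{lemma}\label{lem:alt}
Suppose that $\tau$ is nonempty, $N$ is even and $\omega(\Lambda,K)\ne0$. Let $S,T\in\mathcal T_\lambda$ satisfy $\Peak(S)=\Peak(T)$. If $\pi(T,T)$ is alternating, then so is $\pi(S,S)$.
\end{lemma}

\begin{proof}
Let $c_i$ be the height of column $i$ of $R(\Lambda)$, with $c_{N+1}=0$. Call a column {\em inner} if its dot lies in $R(\Lambda)$; this depends only on $K$. If $c_i>c_{i+1}$, then $(i,c_i)$ is a maximal point of $\Lambda$. By Lemma \ref{lem:gray}(2), we then have $i<N$, and column $i+1$ has a gray dot above row $c_i$. Since also $c_1\ge c_2\ge\cdots$, every permutation $\pi(T,T')$ has the following properties.
\begin{itemize}
\item[(i)] Column $N$ is not inner.
\item[(ii)] Adjacent inner columns have equal height.
\item[(iii)] If exactly one of two adjacent columns is inner, it has the lower dot.
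\end{itemize}

We claim that if $\pi(T,T')$ is alternating, then so is $\pi(S,T')$. By (iii), we need only compare the dots in two adjacent inner columns. Let $e$ be the even one of their two indices. By (i) we have $e<N$, so in $\pi(T,T')$ the dot of column $e$ is higher than both of its neighbours. By (iii) both neighbouring columns are inner, and by (ii) column $e$ gives a peak of $T$. It therefore gives a peak of $S$, and the two dots compare in the same way in $\pi(S,T')$. This proves the claim.

As $N$ is even, the reverse-complement preserves alternating permutations. Starting from $\pi(T,T)$ and using the claim, (\ref{eq:rc}) and the claim again, we find that $\pi(S,T)$, $\pi(T,S)$ and $\pi(S,S)$ are alternating.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Use the ordinary setting for $\mathcal C_N$ and $\mathcal{AC}_N$, and the symmetric setting for $\mathcal{CI}_N$ and $\mathcal{ACI}_N$. Summing Theorem \ref{expand} over $\pi\in\mathcal X^j$ gives
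\begin{equation}\label{eq:sum}
|\mathcal X^j(\alpha\oplus\tau\oplus\alpha^{rc})|
=\sum_\Lambda\sum_K\omega(\Lambda,K)\,\bigl|\{T\in\mathcal T_\lambda(\alpha)\mid\pi(T,T)\in\mathcal X\}\bigr|.
\end{equation}
Here $\Lambda$ runs over the separated ideals and, by Lemma \ref{lem:neg}, $K$ runs over the $\Lambda$-equivalence classes on which $\Neg$ equals $j$. Only the last factor depends on $\alpha$.

For $\mathcal X=\mathcal C_N$, this factor is $|\mathcal T_\lambda(\alpha)|$. It is unchanged when $\alpha$ is replaced by any shape-Wilf-equivalent pattern. For $\mathcal X=\mathcal{CI}_N$, it is the number of involutions in $\mathcal T_\lambda(\alpha)$, which is the same for $I_k$ and $J_k$ by Theorem \ref{peak}.

For $\mathcal{AC}_N$ and $\mathcal{ACI}_N$, discard the terms with $\omega(\Lambda,K)=0$. In each remaining term, Lemma \ref{lem:alt} shows that whether $\pi(T,T)$ is alternating depends only on $\Peak(T)$. By Theorem \ref{peak}, the last factor is again the same for $I_k$ and $J_k$.

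Since $I_k^{rc}=I_k$ and $J_k^{rc}=J_k$, this proves (\ref{eq:main}) in all four cases.
\end{proof}

\begin{proof}[\bf Proof of Conjecture \ref{conjGH}]
Apply Theorem \ref{main} with $\mathcal X=\mathcal C_{2n}$, $k=2$ and $\tau=1$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AL} F. Aliniaeifard, S.X. Li, Extending the descent-to-peak map and its applications, arXiv:2110.05648.

\bibitem{AF} D. Anderson, W. Fulton, Vexillary signed permutations revisited, arXiv:1806.01230.

\bibitem{BWX} J. Backelin, J. West, G. Xin, Wilf-equivalence for singleton classes, {\em Adv. Appl. Math.} 38 (2007), 133--148.

\bibitem{BC} H.-J. Bandelt, V. Chepoi, Metric graph theory and geometry: a survey, {\em Contemp. Math.} 453 (2008), 49--86.

\bibitem{BJ} A. Baxter, A.D. Jaggard, Pattern avoidance by even permutations, {\em Electron. J. Combin.} 18(2) (2011), P28.

\bibitem{BMS} M. Bousquet-M\'elou, E. Steingr\'imsson, Decreasing subsequences in permutations and Wilf equivalence for involutions, {\em J. Algebraic Combin.} 22 (2005), 383--409.

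\bibitem{Chan} J.H.C. Chan, An infinite family of inv-Wilf-equivalent permutation pairs, {\em European J. Combin.} 44 (2015), 57--76.

\bibitem{CDDSY} W.Y.C. Chen, E.Y.P. Deng, R.R.X. Du, R.P. Stanley, C.H. Yan, Crossings and nestings of matchings and partitions, {\em Trans. Amer. Math. Soc.} 359 (2007), 1555--1575.

\bibitem{DJMR} W.M.B. Dukes, V. Jel\'inek, T. Mansour, A. Reifegerste, New equivalences for pattern avoiding involutions, {\em Proc. Amer. Math. Soc.} 137 (2009), 457--465.

\bibitem{Egge} E.S. Egge, Enumerating $rc$-invariant permutations with no long decreasing subsequences, {\em Ann. Comb.} 14 (2010), 85--101.

\bibitem{GH} Y. Gao, K. H\"anni, Counting signed vexillary permutations, {\em Adv. Appl. Math.} 121 (2020); arXiv:2009.02138.

\bibitem{GP} O. Guibert, E. Pergola, Enumeration of vexillary involutions which are equal to their mirror/complement, {\em Discrete Math.} 224 (2000), 281--287.

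\bibitem{Kr} C. Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, {\em Adv. Appl. Math.} 37 (2006), 404--431.

\bibitem{Lam} T. Lam, Signed differential posets and sign-imbalance, {\em J. Combin. Theory Ser. A} 115 (2008), 466--484.

\bibitem{LLT} O.J. Levens, J.B. Lewis, B.E. Tenner, Global patterns in signed permutations, arXiv:2504.13108.

\bibitem{Re} A. Reifegerste, Permutation sign under the Robinson--Schensted correspondence, {\em Ann. Comb.} 8 (2004), 103--112.

\bibitem{SS} R. Simion, F.W. Schmidt, Restricted permutations, {\em European J. Combin.} 6 (1985), 383--406.

\bibitem{Sj} J. Sj\"ostrand, On the sign-imbalance of partition shapes, {\em J. Combin. Theory Ser. A} 111 (2005), 190--203.

\bibitem{SW} Z. Stankova, J. West, A new class of Wilf-equivalent permutations, {\em J. Algebraic Combin.} 15 (2002), 271--290.

\bibitem{Yan} S.H.F. Yan, On Wilf equivalence for alternating permutations, {\em Electron. J. Combin.} 20(3) (2013), P58.

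\bibitem{YWZ} S.H.F. Yan, L. Wang, R.D.P. Zhou, On refinements of Wilf-equivalence for involutions, arXiv:2212.01800.

\bibitem{ZY} R.D.P. Zhou, S.H.F. Yan, Equidistribution of set-valued statistics on standard Young tableaux and transversals, arXiv:2306.04382.

\end{thebibliography}

\end{document}
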